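\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\ov}{\overline}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
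\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Dividing lines for PAC structures in arbitrary stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sufficiently saturated PAC substructures $F$ of an arbitrary stable structure.
First, we prove the Weak Independence Theorem of Hoffmann and Lee without its hypotheses nfcp and $B(3)$.
Second, we show that $F$ has SOP$_n$ ($n\geqslant1$), or the strict order property, exactly when the complete system of its absolute Galois group does, and we describe Kim-independence.
Third, we give necessary and sufficient conditions for $F$ to be stable, simple, NIP or NTP$_2$.
Fourth, we construct a stable unbounded PAC structure, which answers a question of Hoffmann and Lee.
Fifth, we show that saturation cannot be omitted.
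\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to locate a pseudo-algebraically closed (PAC) structure in the classification hierarchy by means of its absolute Galois group, assuming only that the ambient theory is stable.

For fields this programme is well developed. Cherlin, van den Dries and Macintyre \cite{CDM} turned a profinite group into a first order structure, its \emph{complete system}, and used it to describe types in PAC fields. A PAC field which is not separably closed has the independence property \cite{Duret}, and a PAC field is simple if and only if it is bounded, i.e.\ its Galois group is small \cite{Hru,CP,Ch99}. Chatzidakis \cite{Ch19} proved an amalgamation theorem which reduces NSOP$_n$, for $n\geqslant3$, to the complete system. Ramsey, in his thesis and in \cite{Ram}, did the same for NSOP$_1$ and Kim-independence, and the converse for NSOP$_1$ is in \cite{DKN}.

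PAC substructures of other stable structures were introduced in \cite{Hru,PP}. The bounded ones are simple \cite{Pol}, and Schilling \cite{Sch} recently proved higher amalgamation for them. The strongest results we know in the unbounded case are those of Hoffmann and Lee \cite{HL}. They assume that the ambient theory has nfcp and the boundary property $B(3)$. Under these hypotheses they prove the Weak Independence Theorem \cite[Theorem 6.8]{HL}, deduce that NSOP$_n$ passes from the \emph{sorted} complete system to the PAC structure, and describe Kim-independence. They also ask whether an unbounded PAC structure can be simple \cite[Question 8.9]{HL}.

Let $F$ be a sufficiently saturated PAC substructure of a model of any stable theory, $G$ its absolute Galois group and $S$ the sorted complete system of $G$. We obtain the following.
\begin{itemize}
\item The Weak Independence Theorem holds in $F$: Theorem \ref{thm:wit}.
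\item For each $n\geqslant1$, $F$ is NSOP$_n$ if and only if $S$ is, and $F$ has the strict order property if and only if $S$ does: Theorem \ref{thm:sop}. If $S$ is NSOP$_1$, Kim-independence in $F$ is forking independence in the ambient theory together with Kim-independence in $S$: Theorem \ref{thm:kim}.
\item $F$ is simple (NTP$_2$) if and only if $S$ is simple (NTP$_2$) and each open subgroup of $G$ has only finitely many homomorphisms to each \emph{monodromy group} of $F$. Likewise, $F$ is stable (NIP) if and only if $S$ is stable (NIP) and the order of $G$ is prime to the orders of the monodromy groups: Theorem \ref{thm:class}.
\item There is a stable unbounded PAC structure: Example \ref{ex:set}. If the ambient theory is superstable and defines an infinite field over $F$, then simple does imply bounded: Corollary \ref{cor:field}.
\item A PAC structure which is not saturated can have the strict order property and a procyclic Galois group: Example \ref{ex:unsat}.
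\end{itemize}
The monodromy groups measure the difference between $\acl(XY)$ and $\dcl(XY)$ for independent algebraically closed $X,Y$. If $F$ has an infinite sort, all the results hold for the ordinary complete system too, so the sorting data can be ignored. We have not found the statement on the strict order property in the literature, even for fields.

Let us indicate where the ideas come from. The method of prescribing Galois actions on pairs and then gluing them is that of \cite{Ch19,HL}. We avoid $B(3)$ by the coheir argument known from stable theories and bounded PAC structures \cite{Hru,PKM,Pol,Sch}. We avoid nfcp by working in the algebraic closure of $F$ instead of a pair of structures (Section \ref{sec:systems}). Section \ref{sec:amalg} contains an amalgamation theorem along arbitrary graphs, which is applied in Section \ref{sec:wit}. The negative halves of the criteria in Section \ref{sec:mono} are in the spirit of \cite{Duret,Ch99} and of the proof of the independence property for generic automorphisms in \cite{CP}. The examples are in Section \ref{sec:app}.

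We close the introduction with the standing assumptions. $T=T^{\eq}$ is a complete stable $\CL$-theory with quantifier elimination, and $\FC$ is its monster model. We fix $F\subseteq M\preceq\FC$ such that $F$ is PAC and $(M,F)$ is a monster model of its own theory. By this we mean that $(M,F)$ and the structures interpretable in it are $\kappa$-saturated and strongly $\kappa$-homogeneous for a large $\kappa$, as happens for suitable special models. \emph{Small} means of size less than $\kappa$, and $\FC$ is saturated and homogeneous beyond $|M|$.

\section{Preliminaries}

The symbols $\dcl$, $\acl$ and $\ind$ (forking independence) refer to $\FC$ unless stated otherwise. We put $\ov A:=\acl(A)$ and $\CG(A):=\aut(\ov A/A)$, and $\code{X}$ is the code of a finite set $X$. Let $G:=\CG(F)$, and let $G_a$ and $G_X$ denote pointwise stabilizers. Homomorphisms of profinite groups are continuous. An \emph{action} on a subset of $\FC$ is always an action by $\FC$-elementary permutations with open stabilizers.

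\begin{definition}
A set $P$ is \emph{regular} over $D=\dcl(D)$ if $\dcl(DP)\cap\ov D=D$. A definably closed set is \emph{PAC} if it is existentially closed in all its regular extensions.
\end{definition}

The next facts are standard; see \cite{Poi} for Galois theory and \cite[Section 3]{Hof19} for regularity.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item If a profinite group $\Gamma$ acts on $N=\dcl(N)$, then $N$ is a Galois extension of the fixed set $N^\Gamma$, its Galois group is the image of $\Gamma$, and the Galois correspondence holds.
\item $P$ is regular over $D$ iff $\tp(P/D)$ is stationary iff $\CG(DP)\to\CG(D)$ is onto. Hence $D$ is PAC iff every stationary type over $D$ is finitely satisfiable in $D$.
\item Let the sets $N_i\supseteq D=\ov D$ be independent over $D$. Suppose that $\FC$-elementary maps $f_i$ on $N_i$ agree on $D$ and have images independent over the image of $D$. Then $\bigcup f_i$ is $\FC$-elementary.
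\item If $(b_i)_{i<\omega}$ is indiscernible and independent over $D$, and $ab_i\equiv_Dab_0$ in $\FC$ for all $i$, then $a\ind_Db_0$.
\end{enumerate}
\end{fact}

By (2), saturation and quantifier elimination, every stationary type over a small subset of $F$ is realized in $F$.

\begin{remark}
Our assumptions cover the theory of any $|T|^+$-saturated PAC structure $F_0$. Indeed, let $F\equiv F_0$ and let $\varphi$ belong to a stationary type over $F$. This type has a stationary restriction, containing $\varphi$, to some $D\subseteq F$ with $|D|\leqslant|T|$. Copying $D$ elementarily into $F_0$, we see that $\varphi$ has a solution in $F$. So $F$ is PAC.
\end{remark}

\begin{definition}
A set $X\subseteq\ov F$ is \emph{closed} if it is small, algebraically closed and $G$-invariant. We put $X^\circ:=X\cap F$.
\end{definition}

The closed sets are the sets $\ov A$ with $A\subseteq F$ small. If $X$ is closed, then $X=\ov{X^\circ}$, the restriction $G\to\CG(X^\circ)$ is onto, and every open subgroup containing $G_X$ is the stabilizer of an element of $X$. We need the following variant of the Embedding Lemma of \cite{DHL}.

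\begin{lemma}\label{lem:emb}
Let $D$ be closed, $H\leqslant G$ open, and $\theta$ an action of $H$ on a small set $N\supseteq D$ which extends the natural action on $D$. For every small $B\subseteq\ov F$ there is a $\FC$-elementary $f:N\to\ov F$, fixing $D$, such that $f\theta(h)=hf$ for $h\in H$ and $f[N]\ind_DB$.
\end{lemma}

\begin{proof}
We first reduce to $H=G$. Let $t_1=1,\dots,t_n$ represent $G/H$. Extend each $t_i|_D$ to a $\FC$-elementary bijection $f_i:N\to N_i$, with $f_1=\id$ and the $N_i$ independent over $D$. If $gt_i=t_jh$ with $h\in H$, let $g$ act on $N_i$ as $f_j\theta(h)f_i^{-1}$. By Fact \ref{fact:basic}(3) this is an action of $G$ on $\bigcup N_i$. It is natural on $D$ and extends $\theta$.

So let $H=G$. Moving $N$ over $D$, we may assume $N\ind_D\ov F$. Then the maps $\theta(g)\cup g$ define an action of $G$ on $\Omega:=\dcl(N\ov F)$. Put $P:=\Omega^G$. We have $P\cap\ov F=F$, and $\Omega=\dcl(P\ov F)$ because $G$ is faithful on $\ov F$. Choose a small $P_0\subseteq P$ and a closed $X\supseteq DB$ with $N\subseteq\dcl(P_0X)$. As $P_0$ is regular over $X^\circ$, its type over $X^\circ$ is stationary and is realized in $F$. By stationarity, the resulting map $P_0\to F$ is $\FC$-elementary over $X$. Together with $\id_X$ it is equivariant, hence so is its extension to $\dcl(P_0X)$. Finally, $N\ind_DX$ gives $f[N]\ind_DX$.
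\end{proof}

We write NSOP for the failure of the strict order property. A \emph{coheir} over a model $E$ is a global type finitely satisfiable in $E$. If $d$ is a subtuple of $b$, every coheir of $\tp(d/E)$ extends to a coheir of $\tp(b/E)$.

\begin{fact}\label{fact:class}
In any complete theory the following hold.
\begin{enumerate}
\item Stable is equivalent to NIP and NSOP, and simple is equivalent to NSOP$_1$ and NTP$_2$ \cite{She,KR}. NSOP$_1$ is equivalent to NSOP$_2$ \cite{Mut}.
\item \cite[Proposition 2.4]{KR} SOP$_1$ holds iff there are $\varphi$, $k$ and pairs $(c_{i0},c_{i1})_{i<\omega}$ such that $c_{i0}$ and $c_{i1}$ have the same type over the earlier pairs, $\{\varphi(x,c_{i0})\}_i$ is consistent and $\{\varphi(x,c_{i1})\}_i$ is $k$-inconsistent.
\item \cite[Section 3, in particular Theorem 3.16]{KR} NSOP$_1$ holds iff, for all models $E$ and formulas $\varphi(x,d)$, the consistency of $\varphi$ along a Morley sequence in a coheir of $\tp(d/E)$ does not depend on the coheir. In that case $a\ind^K_Eb$ iff $\tp(a/Eb)$ is consistent along a Morley sequence in some (any) coheir of $\tp(b/E)$.
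\item (Poizat; see \cite[Chapter 2]{Sim}) NIP holds iff over every model of size $\lambda\geqslant|T|$ there are at most $2^\lambda$ coheirs in a given finite tuple of variables. The same bound then holds for $\lambda$ variables.
\end{enumerate}
\end{fact}

Chernikov \cite{Che} has announced that also SOP$_2$ equals SOP$_3$. We do not use this.

\section{Complete systems without pairs}\label{sec:systems}

\subsection{The algebraic closure as a structure}
For a tuple of sorts $J$ and $n\geqslant1$, let $\ov F_{J,n}$ be the set of $J$-tuples from $\ov F$ whose $G$-orbit has at most $n$ elements. Equivalently, these are the members of the sets of size at most $n$ which are coded in $F$.

\begin{definition}
$\hF$ is the structure with sorts $\ov F_{J,n}$ and all relations induced by $\CL$-formulas.
\end{definition}

It is definable in $(M,F)$, so it is a monster model, and $F$ consists of its sorts with $n=1$. We identify an element of $\ov F$ with its copies in the various sorts. The automorphisms of $\hF$ are the $\FC$-elementary permutations of $\ov F$ preserving $F$; in particular $G\leqslant\aut(\hF)$. \emph{From now on, types and elementary maps are those of $\hF$ unless stated otherwise.}

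Every automorphism of $F$ extends to $\hF$. If it fixes $X^\circ$ pointwise, with $X$ closed, we can correct the extension by an element of $G$ so that it fixes $X$. Hence, for $a$ in $F$, the type $\tp_F(a/X^\circ)$ implies $\tp(a/X)$. By compactness, $\hF$ induces no new $\emptyset$-definable relations on $F$.

So for every formula $\varphi(x,y)$ of $\hF$ there is a formula $\varphi^\flat(u,v)$ of $F$ expressing $\exists x\in u\,\exists y\in v\,\varphi(x,y)$. Here $u$ and $v$ range over codes of finite sets whose sizes are bounded as in the sorts of $x$ and $y$. Sets coded in $F$ are $G$-invariant, so
\begin{equation}\label{eq:flat}
\varphi^\flat(u,\code{Gb})\iff\varphi(a,b)\text{ for some }a\in u.
\end{equation}

\begin{lemma}\label{lem:models}
The elementary substructures of $\hF$ are the sets $\ov A$ with $A\preceq F$.
\end{lemma}

\begin{proof}
If $E\preceq\hF$, then $E\cap F\preceq F$. Each element of $E$ lies in a finite set coded in $E\cap F$, and $E$ contains every such set. So $E=\ov{E\cap F}$. Conversely, let $A\preceq F$, so that $\ov A\cap F=A$. Suppose that $\varphi(x,b)$ is consistent and $b\in\ov A$. Then $\varphi^\flat(u,\code{Gb})$ has a solution in $F$, hence in $A$. By \eqref{eq:flat}, $\varphi(x,b)$ has a solution in $\ov A$.
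\end{proof}

A \emph{model} is a small $E\preceq\hF$. A \emph{closed tuple} over $E$ is a small tuple $a$ enumerating a closed set containing $E$, and $a^\circ$ is its subtuple lying in $F$. A \emph{coheir sequence} over $E$ is an $E$-indiscernible sequence $(a_i)_{i<\omega}$ with each $\tp(a_i/Ea_{<i})$ finitely satisfiable in $E$. Such a sequence is independent over $E$ in $\FC$.

\begin{remark}\label{rem:skolem}
Every infinite chain for a formula $\varphi(x,y)$ of $\hF$ can be replaced by one which consists of corresponding subtuples of a coheir sequence of closed tuples. To see this, take a chain $(d_i)$ which is indiscernible in a Skolem expansion and indexed by $\omega+\omega^*$, where $\omega^*$ is $\omega$ reversed. Let $E$ be the Skolem hull of the $\omega^*$-part. For $i<\omega$, let $a_i$ be the hull of $Ed_i$, enumerated by terms.
\end{remark}

\begin{lemma}\label{lem:pairs}
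Let $a,b$ be closed tuples over a model $E$, with $\tp(a/b)$ finitely satisfiable in $E$. If $a'\equiv_Ea$, $b'\equiv_Eb$, and $a'^\circ b'^\circ\equiv_{E^\circ}a^\circ b^\circ$ in $F$, then $a'b'\equiv_Eab$.
\end{lemma}

\begin{proof}
After applying an automorphism over $E$, we have $a'^\circ b'^\circ=a^\circ b^\circ$. Then $a'=ga$ for some $g\in G_E$. Applying $g^{-1}$, we may also assume $a'=a$. Now $b$ and $b'$ enumerate the same set and have the same type over $E$. Finite satisfiability gives $ab'\equiv_Eab$.
\end{proof}

\begin{prop}\label{prop:hat}
Each of SOP$_n$ ($n\geqslant1$), the strict order property, TP$_2$ and IP holds in $\hF$ if and only if it holds in $F$.
\end{prop}

\begin{proof}
As $F$ is part of $\hF$, we only have to pass from $\hF$ to $F$.

For TP$_2$ and for the array of Fact \ref{fact:class}(2), replace $\varphi$ by $\varphi^\flat$ and each parameter $b$ by $\code{Gb}$, which is definable from $b$. Equalities of types are preserved. By \eqref{eq:flat}, consistent families stay consistent, and $k$-inconsistent families become $mk$-inconsistent if $x$ has sort $\ov F_{J,m}$. This settles TP$_2$, SOP$_1$ and SOP$_2$.

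Let $<$ be a $\emptyset$-definable strict partial order in $\hF$ with infinite chains. The formula $\forall x\in u\,\exists y\in v\,(x<y)$ defines a strict partial order on codes of nonempty finite sets, and $a\mapsto\code{Ga}$ is increasing. So $F$ has the strict order property.

Let $F$ be NSOP$_n$ with $n\geqslant3$, and let $\varphi$ have an infinite chain in $\hF$. Take $E$ and $(a_i)$ as in Remark \ref{rem:skolem}. The type $\tp_F(a_0^\circ a_1^\circ/E^\circ)$ has an $n$-cycle. Extend each of its vertices to a realization of $\tp(a_0/E)$. By Lemma \ref{lem:pairs} we get an $n$-cycle for $\tp(a_0a_1/E)$, hence for $\varphi$.

Finally, let $F$ be NIP and $|E|=\lambda\geqslant|T|$. Each coheir over $E$ in finitely many variables extends to a coheir of a closed tuple of length $\lambda$. By Lemma \ref{lem:pairs}, the latter is determined by its restriction to $E$ and the induced coheir of $F$. So there are at most $2^\lambda$ of them, and $\hF$ is NIP.
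\end{proof}

\subsection{Encoding the Galois group}
The \emph{complete system} of $G$ has sorts $m(k)$, consisting of the cosets $gN$ of the open normal subgroups of index at most $k$. Its relations are inclusion of the subgroups, inclusion of the cosets, and multiplication in each $G/N$. The \emph{sorted complete system} \cite[Section 3]{HL} has the same relations. Its sorts are the subsets $m(k,J)$ of $m(k)$ given by the condition that $G/N$ acts faithfully on the $J$-tuples of $\ov F^N$.

\emph{Let $S$ be the sorted complete system or, if $F$ has an infinite sort, either of the two systems.} For closed $X$, let $S(X)\subseteq S$ be the image of the corresponding system of $\CG(X^\circ)$. It consists of the cosets of the open normal $N\supseteq G_X$, each of which occurs in at least one sort. By duality, every automorphism of $S$ has the form $gN\mapsto\alpha(g)\alpha[N]$ for a unique $\alpha\in\aut(G)$, and we identify it with $\alpha$. It fixes $S(X)$ pointwise iff $\alpha(g)|_X=g|_X$ for all $g$.

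\begin{prop}\label{prop:interp}
$S$ is $\emptyset$-interpretable in $\hF$. For closed $X$, each element of $S(X)$ is definable over $X$. If $E$ is a model, then $S(E)\preceq S$.
\end{prop}

\begin{proof}
The relation $b\in Ga$ is definable: it says that every set of the relevant bounded size which is coded in $F$ and contains $a$ also contains $b$. Hence so are $G_a\subseteq G_{a'}$, which means $|G(a,a')|=|Ga|$, and normality of $G_a$.

If $G_a$ is normal and $b\in Ga$, let $(a,b)$ represent the coset $\{g: ga=b\}$. This coset is contained in the one represented by $(a',b')$ iff $G_a\subseteq G_{a'}$ and $(b,b')\in G(a,a')$. Multiplication corresponds to composing $(a,b)$ and $(b,c)$ to $(a,c)$. A proper subgroup $N$ occurs in $m(k,J)$ iff it is the stabilizer of a $k$-tuple of $J$-tuples. After adding the trivial quotient by hand, this interprets the sorted system.

Suppose that $F$ has an infinite sort $J$. Take a model $E$ and $c\in F\setminus E$ of sort $J$. The $\FC$-type of $c$ over $E^\circ$ is stationary and not algebraic. Given $N$, let $G$ act naturally on $E$ and permute a Morley sequence in this type indexed by $G/N$. Lemma \ref{lem:emb} yields an element of sort $J$ with stabilizer $N$. So $m(k)=m(k,J)$, and the ordinary system is interpretable too.

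If $N\supseteq G_X$, then $N=G_a$ for some $a\in X$, and $gN$ is definable from $(a,ga)$. For a model $E$, it follows that $S(E)$ is the structure interpreted in $E$, so $S(E)\preceq S$.
\end{proof}

\subsection{Elementary vs equivariant}
For $\alpha\in\aut(G)$, an \emph{$\alpha$-map} is a $\FC$-elementary bijection $f:X\to X'$ between closed sets with $fg=\alpha(g)f$ for all $g\in G$.

\begin{lemma}\label{lem:maps}
Let $f:X\to X'$ be a bijection between closed sets.
\begin{enumerate}
\item If $f$ is an $\alpha$-map, $Y\supseteq X$ is closed and $B\subseteq\ov F$ is small, then $f$ extends to an $\alpha$-map $Y\to Y'$ with $Y'\ind_{X'}B$.
\item If $f$ is an $\alpha$-map, it is elementary and sends $gN\in S(X)$ to $\alpha(g)\alpha[N]$.
\item If $f$ is elementary and fixes $S(X)$ pointwise, it is an $\id$-map.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $f$ to a $\FC$-elementary map $f_1$ on $Y$. The action $g\mapsto f_1\alpha^{-1}(g)f_1^{-1}$ on $f_1[Y]$ is natural on $X'$. Compose $f_1$ with the map given by Lemma \ref{lem:emb}.

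(2) The $\alpha$-maps preserve sizes of orbits, and their inverses are $\alpha^{-1}$-maps. By (1) they form a back-and-forth system. Also, $f$ sends $(a,ga)$ to $(fa,\alpha(g)fa)$.

(3) If $a\in X$ enumerates an orbit, then $(a,ga)$ and $(fa,fga)$ represent the same coset. So $fga=gfa$.
\end{proof}

For a closed tuple $a$ enumerating $X$, let $S(a)$ enumerate $S(X)$ by a list of $\emptyset$-definable functions of $a$ which depends only on $\tp(a)$. Let $p=\tp(a_1\dots a_n/E)$ be a type of closed tuples. Its \emph{shadow} is
\[Sp:=\tp_S(S(a_1)\dots S(a_n)/S(E)).\]
We call $p$ \emph{independent} if $a_1,\dots,a_n$ are independent over $E$ in $\FC$.

\begin{cor}\label{cor:lift}
If $(s_1,\dots,s_n)\models Sp$ and $B\subseteq\ov F$ is small, there is $(a_1,\dots,a_n)\models p$ with $S(a_i)=s_i$ and $a_1\dots a_n\ind_EB$.
\end{cor}

\begin{proof}
Take $(b_1,\dots,b_n)\models p$ and $\alpha\in\aut(S/S(E))$ sending each $S(b_i)$ to $s_i$. Then $\id_E$ is an $\alpha$-map. Extend it to $\ov{b_1\dots b_n}$ by Lemma \ref{lem:maps}.
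\end{proof}

\section{Amalgamation along graphs}\label{sec:amalg}

For closed $X,Y$, put $\Delta(X,Y):=\CG(X\cup Y)$. In the next two lemmas, $E$ is a model and $(X_v)_{v\in V}$ is a small $E$-independent family of closed sets containing $E$. For $U\subseteq V$, let $X_U$ be the algebraic closure of $E\cup\bigcup_{v\in U}X_v$. The first lemma replaces $B(3)$; its proof is the coheir argument mentioned in the introduction.

\begin{lemma}\label{lem:coheir}
For $v\neq w$, every $\delta\in\Delta(X_v,X_w)$ extends to an automorphism of $\FC$ fixing pointwise every $X_U$ with $\{v,w\}\not\subseteq U$.
\end{lemma}

\begin{proof}
Put $Z:=X_{V\setminus\{v,w\}}$. Since $E\preceq\hF$, the $\FC$-type of $Z$ over $E$ is finitely satisfiable in $E$. So it has a global extension finitely satisfiable in $E$, and this is its unique nonforking extension. Hence $\tp_\FC(Z/\ov{X_vX_w})$ is finitely satisfiable in $E$.

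By Fact \ref{fact:basic}(2), it suffices to show that $\ov{X_vZ}\cup\ov{X_wZ}$ is regular over $\dcl(X_vX_w)$. Let $d\in\ov{X_vX_w}$ be the value of a $\emptyset$-definable function $h$ at tuples from $\ov{X_vZ}$ and $\ov{X_wZ}$. Then some tuple $z$ from $Z$ satisfies
\[\exists y,y'\,\big(\xi(y,z)\wedge\xi'(y',z)\wedge d=h(y,y')\big),\]
where $\xi$ is over $X_v$, $\xi'$ is over $X_w$, and both have finitely many solutions for every value of $z$. A tuple from $E$ satisfies the same formula. Its witnesses lie in $X_v$ and $X_w$, so $d\in\dcl(X_vX_w)$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $V_0\subseteq V$, let $R$ be a set of two-element subsets of $V$, none contained in $V_0$, and let $H\leqslant G$ be open. For $e=\{v,w\}\in R$, let $\theta_e$ be an action of $H$ on a set $N_e$, with $X_v\cup X_w\subseteq N_e\subseteq X_e$, which is natural on $X_v\cup X_w$. Then there is a $\FC$-elementary map
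\[f:X_{V_0}\cup\bigcup_{v\in V}X_v\cup\bigcup_{e\in R}N_e\to\ov F\]
which fixes $X_{V_0}$, commutes with $H$ on each $X_v$, and satisfies $f\theta_e(h)=hf$ on each $N_e$.
\end{lemma}

\begin{proof}
Fix $h\in H$. On $N_e$ we have $\theta_e(h)=\delta_eh$ for some $\delta_e\in\Delta(X_v,X_w)$. Extend $\delta_e$ by Lemma \ref{lem:coheir}. Composing finitely many of these extensions with $h$, we obtain a $\FC$-elementary map which agrees with the corresponding $\theta_e(h)$, and with $h$ on $X_{V_0}$ and on all $X_v$. So the $\theta_e$ and the natural actions on $X_{V_0}$ and the $X_v$ combine into one action. Apply Lemma \ref{lem:emb} with $D=X_{V_0}$.
\end{proof}

For a path of length two, the next theorem is \cite[Proposition 5.6]{HL} over a model, with $B(3)$ removed.

\begin{theorem}[Amalgamation along graphs]\label{thm:amalg}
Let $E$ be a model and $(V,R)$ a small graph. For $v\in V$, let $p_v(x_v)$ be a type of a closed tuple over $E$. For $e=\{v,w\}\in R$, let $p_e(x_v,x_w)\supseteq p_v\cup p_w$ be an independent type. Suppose that $(s_v)_{v\in V}$ realizes all $Sp_v$ and $Sp_e$. Then there is an $E$-independent family $(c_v)_{v\in V}$ which realizes all $p_v$ and $p_e$ and satisfies $S(c_v)=s_v$.

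Moreover, if $V_0\subseteq V$ contains no edge, then $(c_v)_{v\in V_0}$ can be any given $E$-independent family with $c_v\models p_v$ and $S(c_v)=s_v$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:lift}, extend $(c_v)_{v\in V_0}$ to an $E$-independent family $(c_v)_{v\in V}$ with $c_v\models p_v$ and $S(c_v)=s_v$.

Fix $e=\{v,w\}\in R$. By the same corollary there is $(a_v,a_w)\models p_e$ with $S(a_v)=s_v$ and $S(a_w)=s_w$. The maps $a_v\mapsto c_v$ and $a_w\mapsto c_w$ are $\id$-maps by Lemma \ref{lem:maps}(3). Both pairs are independent, so the union of the two maps extends to a $\FC$-elementary bijection $\iota_e:\ov{a_va_w}\to\ov{c_vc_w}$. The action $\theta_e(g):=\iota_eg\iota_e^{-1}$ is natural on $c_v\cup c_w$.

Let $f$ be given by Lemma \ref{lem:twist} for $H=G$. Each $f\iota_e$, and the restriction of $f$ to each $c_v$, is an $\id$-map over $E$. By Lemma \ref{lem:maps}(2), the family $(fc_v)_{v\in V}$ realizes all $p_v$ and $p_e$, and $S(fc_v)=s_v$. It is independent because $f$ is $\FC$-elementary, and $fc_v=c_v$ for $v\in V_0$.
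\end{proof}

\begin{cor}\label{cor:star}
Let $(b_i)_{i<\omega}$ be a coheir sequence of closed tuples over $E$, let $a$ be a closed tuple and $p=\tp(ab_0/E)$. Then $\bigcup_ip(x,b_i)$ is consistent if and only if $a\ind_Eb_0$ and $\bigcup_iSp(x',S(b_i))$ is consistent.
\end{cor}

\begin{proof}
The conditions are necessary by Fact \ref{fact:basic}(4). For sufficiency, apply Theorem \ref{thm:amalg} to a star whose set of leaves $V_0$ carries the $b_i$.
\end{proof}

\section{Weak Independence Theorem and NSOP$_n$}\label{sec:wit}

A ternary relation $\ind^*$ on the small subsets of a monster model satisfies \emph{the Independence Theorem over a model} if the following holds for all small elementary substructures $E$. Whenever $A\ind^*_EB$, $c_1\ind^*_EA$, $c_2\ind^*_EB$ and $c_1\equiv_Ec_2$, there is $c$ with $c\equiv_{EA}c_1$, $c\equiv_{EB}c_2$ and $c\ind^*_EAB$. It satisfies \emph{extension over a model} if, whenever $a\ind^*_Eb$ and $b'$ is given, there is $a'\equiv_{Eb}a$ with $a'\ind^*_Ebb'$.

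Given a ternary relation $\ind^S$ on $S$, we define \emph{weak independence} on $F$ as in \cite{HL}:
\[A\ind^w_BC\iff A\ind_BC\ \text{ and }\ S(\ov{AB})\ind^S_{S(\ov B)}S(\ov{BC}).\]

\begin{theorem}[Weak Independence Theorem]\label{thm:wit}
If $\ind^S$ satisfies the Independence Theorem and extension over a model, then $\ind^w$ satisfies the Independence Theorem over a model in $F$.
\end{theorem}

\begin{proof}
Let $A,B,c_1,c_2$ satisfy the hypotheses over a small elementary substructure of $F$. By Lemma \ref{lem:models}, the latter is $E^\circ$ for a model $E$. Let $a,b,d_1$ enumerate $\ov{EA}$, $\ov{EB}$, $\ov{Ec_1}$. Let $d_2$ be the image of $d_1$ under an automorphism over $E$ taking $c_1$ to $c_2$. Then $S(d_1)\equiv_{S(E)}S(d_2)$, and $S(E)\preceq S$. The two assumptions on $\ind^S$ give $s$ with
\[s\equiv_{S(a)}S(d_1),\qquad s\equiv_{S(b)}S(d_2),\qquad s\ind^S_{S(E)}S(\ov{ab}).\]
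Apply Theorem \ref{thm:amalg} to the path with edge types $\tp(d_1a/E)$ and $\tp(d_2b/E)$, keeping the end points $a,b$ fixed. We obtain $d$ with $d\equiv_ad_1$, $d\equiv_bd_2$, $d\ind_Eab$ and $S(d)=s$. The subtuple of $d$ corresponding to $c_1$ is as required.
\end{proof}

\subsection{Kim-independence}

\begin{theorem}\label{thm:kim}
If $S$ is NSOP$_1$, then so is $F$, and for every model $E$ and tuples $c,d$ from $F$,
\[c\ind^K_{E^\circ}d\ \text{ in }F\iff c\ind_{E^\circ}d\ \text{ and }\ S(\ov{Ec})\ind^K_{S(E)}S(\ov{Ed}).\]
\end{theorem}

\begin{proof}
Let $a,b$ be closed tuples, $p=\tp(ab/E)$, and $(b_i)$ a Morley sequence in a coheir of $\tp(b/E)$. Then $(S(b_i))$ is a Morley sequence in a coheir over $S(E)$. By Corollary \ref{cor:star} and Fact \ref{fact:class}(3) in $S$,
\begin{equation}\label{eq:kim}
\bigcup_ip(x,b_i)\text{ is consistent}\iff a\ind_Eb\ \text{ and }\ S(a)\ind^K_{S(E)}S(b).
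\end{equation}
The right side does not involve the coheir.

Take a formula $\varphi(x,d)$ of $\hF$ and two coheirs of $\tp(d/E)$. Extend both to coheirs of $\tp(b/E)$, where $b$ is a closed tuple containing $d$. Suppose that $\varphi$ is consistent along a Morley sequence $(b_i)$ in the first. By Ramsey's theorem and compactness there is a common solution $c$ with $(b_i)$ indiscernible over $Ec$. The smallest closed set containing $Ec$ is algebraic over $Ec$ in $\hF$, so $(b_i)$ is indiscernible over an enumeration $a$ of it. By \eqref{eq:kim}, $\tp(ab_0/E)$, and hence $\varphi$, is consistent along a Morley sequence in the second coheir. So $\hF$ and $F$ are NSOP$_1$.

Now let $c,d$ be in $F$, and let $a,b$ enumerate $\ov{Ec},\ov{Ed}$. Take $(b_i)$ as above with $b_0=b$. The subtuples $d_i$ corresponding to $d$ form a Morley sequence in a coheir over $E^\circ$ in $F$. So $c\ind^K_{E^\circ}d$ iff there is $c'$ with $c'd_i\equiv_{E^\circ}cd$ for all $i$. This follows from the left side of \eqref{eq:kim}. Conversely, if such a $c'$ exists, we may assume that $(b_i)$ is indiscernible over $\ov{Ec'}$. An automorphism over $b$ takes $c$ to $c'$, and the image of $a$ under it realizes $\bigcup_ip(x,b_i)$. Now apply \eqref{eq:kim}.
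\end{proof}

\subsection{Cycles and orders}

\begin{theorem}\label{thm:sop}
For every $n\geqslant1$, $F$ is NSOP$_n$ if and only if $S$ is NSOP$_n$. Moreover, $F$ is NSOP if and only if $S$ is NSOP.
\end{theorem}

\begin{proof}
The implications from $F$ to $S$ follow from Propositions \ref{prop:hat} and \ref{prop:interp}. The converse for $n\leqslant2$ is Theorem \ref{thm:kim}.

Let $S$ be NSOP$_n$ with $n\geqslant3$, and let $\varphi$ have an infinite chain in $\hF$. Take $E$ and $(a_i)$ as in Remark \ref{rem:skolem}. The type $p=\tp(a_0a_1/E)$ is independent. Since $(S(a_i))$ is indiscernible over $S(E)$, the shadow $Sp$ has an $n$-cycle. Theorem \ref{thm:amalg} lifts it to an $n$-cycle for $p$, hence for $\varphi$.

Finally, let $<$ be a definable strict partial order in $\hF$ with infinite chains. We produce such an order in $S$. Take a coheir sequence of closed tuples $a_0<a_1<\cdots$ over a model $E$, where $<$ refers to fixed finite subtuples. Let $p_0=\tp(a_0/E)$, and let $\Pi$ be the set of realizations of $Sp_0$. For $s,t\in\Pi$, write $U(s,t)$ if there are $a,b\models p_0$ with
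\[a\ind_Eb,\qquad S(a)=s,\qquad S(b)=t,\qquad a<b.\]
Define $W(s,t)$ in the same way, with $\neg(a<b)$ in place of $a<b$.

\smallskip\noindent\textbf{Claim.} $U$ and $W$ are type-definable over $S(E)$, $U\cup W=\Pi^2$, $W$ is reflexive, and $(U\circ U)\cap W=\emptyset$.

\smallskip\noindent Proof of the claim: By stationarity, the independent types containing $p_0(x)\cup p_0(y)\cup\{x<y\}$ form a closed set. Taking shadows is continuous, so their shadows form a closed set too. By Corollary \ref{cor:lift}, this set defines $U$. The same argument applies to $W$. That corollary also lifts any $s,t\in\Pi$ to an independent pair $(a,b)$, so $U\cup W=\Pi^2$. If $s=t$, then one of $(a,b)$ and $(b,a)$ witnesses $W(s,s)$. If $U(s,t)$, $U(t,u)$ and $W(s,u)$, then Theorem \ref{thm:amalg} for a triangle gives $a<b<c$ with $\neg(a<c)$, which is impossible. The claim is proved.

\smallskip
The relation $U\circ U$ is type-definable as well. By compactness, some formula $\psi$ over $S(E)$ contains $U\circ U$ and is disjoint from $W$. On $\Pi$, the relation $\psi$ is irreflexive and contained in $U$, so $\psi\circ\psi\subseteq U\circ U\subseteq\psi$. By compactness again, $\psi$ is a strict partial order on a definable set containing $\Pi$. The tuples $S(a_{2i})$ form an infinite chain in it.
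\end{proof}

\section{Monodromy, NTP$_2$ and NIP}\label{sec:mono}

\begin{definition}
A \emph{monodromy group} of $F$ is a finite quotient of some $\Delta(X,Y)$, where $X$ and $Y$ are closed sets which contain a model $E$ and are independent over it. We consider two conditions.
\begin{itemize}
\item[(Fin)] $\Hom(H,K)$ is finite for all open $H\leqslant G$ and all monodromy groups $K$.
\item[(Cop)] The order of every finite quotient of $G$ is prime to the order of every monodromy group.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item $F$ is NTP$_2$ if and only if $S$ is NTP$_2$ and \textup{(Fin)} holds.
\item $F$ is simple if and only if $S$ is simple and \textup{(Fin)} holds.
\item $F$ is NIP if and only if $S$ is NIP and \textup{(Cop)} holds.
\item $F$ is stable if and only if $S$ is stable and \textup{(Cop)} holds.
\end{enumerate}
\end{theorem}

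By Theorem \ref{thm:sop} and Fact \ref{fact:class}(1), (2) follows from (1) and (4) follows from (3). By Proposition \ref{prop:hat} we may replace $F$ by $\hF$, which interprets $S$. So the theorem follows from Propositions \ref{prop:nec}, \ref{prop:ntp2} and \ref{prop:nip} below.

We use the following notation. Let $X,Y,E$ be as in the definition, and let $K$ be the group of a finite Galois extension $\dcl(XYd)$ of $\dcl(XY)$. Choose finite tuples $a$ from $X$ and $b$ from $Y$, and an $\CL$-formula $\delta(x,y,z)$, such that
\begin{equation}\label{eq:cover}
\delta(a,b,\FC)=Kd\subseteq\dcl(abd),\qquad|\delta(x,y,\FC)|\leqslant|K|\ \text{ for all }x,y.
\end{equation}
The tuples $a,b$ may be enlarged at will. The group $K$ acts freely on $Kd$. It is also the Galois group of $\dcl(abd)$ over $\dcl(ab)$, so $G_{abd}$ is the kernel of a homomorphism $G_{ab}\to K$.

\subsection{Necessity}

\begin{lemma}\label{lem:grid}
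Let $H\leqslant G_{abd}$ be open and let $(\chi_{ij})_{i\in I,j\in J}$ be a small family in $\Hom(H,K)$. There are $a_i,b_j\in\ov F^H$ such that $\delta(a_i,b_j,z)$ has solutions, and each solution has stabilizer $\ker\chi_{ij}$ in $H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:maps}(1), there are $\id$-maps $X\to X_i$ and $Y\to Y_j$ over $E$ whose images form an independent family. The union of the $i$th and the $j$th map extends to a $\FC$-elementary map $\iota_{ij}$ on $N:=X\cup Y\cup Kd$.

Each $h\in H$ fixes $Kd$ pointwise. So $h\mapsto\chi_{ij}(h)\circ h$ is an action of $H$ on $N$ which is natural on $X\cup Y$ and is given by $\chi_{ij}$ on $Kd$. Transport it by $\iota_{ij}$, and apply Lemma \ref{lem:twist} to the complete bipartite graph on $I$ and $J$. The elements $a_i:=f\iota_{ij}(a)$ and $b_j:=f\iota_{ij}(b)$ depend only on $i$ and on $j$ respectively. The solution set of $\delta(a_i,b_j,z)$ is $f\iota_{ij}[Kd]$, and $H$ acts on it through $\chi_{ij}$.
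\end{proof}

\begin{prop}\label{prop:nec}
If \textup{(Fin)} fails, then $\hF$ has TP$_2$. If \textup{(Cop)} fails, then $\hF$ has IP.
\end{prop}

\begin{proof}
Suppose that $\Hom(H,K)$ is infinite. Restriction to an open subgroup is finite-to-one, so we may assume $H\leqslant G_{abd}$. Choose $\chi_0,\chi_1,\ldots\in\Hom(H,K)$ with distinct kernels, and $t\in\ov F$ with $G_t=H$. Apply Lemma \ref{lem:grid} with $I=\omega^\omega$, $J=\omega$ and $\chi_{\eta j}=\chi_{\eta(j)}$. Among the solutions obtained, pick $w_l$ with stabilizer $\ker\chi_l$ in $H$. All these elements have orbits of size at most $[G:H]|K|$. Hence
\[\varphi(x;y,w):=\exists z\,\big(\delta(x,y,z)\wedge G_{tz}=G_{tw}\big)\]
is a formula of $\hF$. Each row $\{\varphi(x;b_j,w_l):l<\omega\}$ is $(|K|+1)$-inconsistent by \eqref{eq:cover}. The path $\{\varphi(x;b_j,w_{\eta(j)}):j<\omega\}$ is realized by $a_\eta$. This is TP$_2$.

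Suppose that a prime $\ell$ divides $|K|$ and the order of a finite quotient of $G$. Since $K\neq1$, $F$ is not contained in $E$, so it has an infinite sort. Then $G$ is projective \cite[Theorem 4.4]{Hof20}, hence torsion-free \cite[Section 22.4]{FJ}, and its Sylow $\ell$-subgroups are infinite. So some open $H\leqslant G_{abd}$ maps onto $\mathbb Z/\ell\mathbb Z$, and there is a nontrivial $\chi\in\Hom(H,K)$. Take $t$ with $G_t=H$. Apply Lemma \ref{lem:grid} with $I=\mathcal P(\omega)$ and $J=\omega$, letting $\chi_{ij}$ be trivial if $j\in i$ and equal to $\chi$ otherwise. The formula $\exists z\,(\delta(x,y,z)\wedge G_t\subseteq G_z)$ holds of $(a_i,b_j)$ iff $j\in i$. This is IP.
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{lem:alg}
Assume \textup{(Fin)}. If closed sets $X,Y$ contain a model and are independent over it, then $S(\ov{XY})$ is algebraic over $S(X)\cup S(Y)$ in $S$.
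\end{lemma}

\begin{proof}
Let $N\supseteq G_{\ov{XY}}$ be open and normal. Choose $K,a,b,d$ as in \eqref{eq:cover} with $G_{abd}\subseteq N$. If $\alpha\in\aut(S)$ fixes $S(X)\cup S(Y)$ pointwise, then $\alpha[G_{ab}]=G_{ab}$. So $\alpha[N]$ contains the kernel of a homomorphism $G_{ab}\to K$. There are finitely many such kernels and each has finite index in $G$. Thus every coset of $N$ has a finite orbit over $S(X)\cup S(Y)$.
\end{proof}

\begin{prop}\label{prop:ntp2}
If $S$ is NTP$_2$ and \textup{(Fin)} holds, then $\hF$ is NTP$_2$.
\end{prop}

\begin{proof}
Suppose that $\varphi(x,y)$ has TP$_2$. By Ramsey's theorem and compactness in a Skolem expansion, there are a witnessing array $(d_{ij})_{i,j\in\omega+\omega^*}$ and a tuple $c$ with the following properties. The rows are mutually indiscernible, the sequence of rows is indiscernible over $c$, and $\varphi(c,d_{i0})$ holds for all $i$.

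Let $E$ be the Skolem hull of the rows with $i\in\omega^*$, and let $a$ be the hull of $Ec$. For $i,j<\omega$, let $E_i$ be the hull of $E\cup\{d_{ik}:k\in\omega^*\}$, and let $b_{ij}$ be the hull of $E_id_{ij}$, enumerated by terms. Then $(b_{0j})_j$ is a coheir sequence over $E_0$. Also $(b_{i0})_i$ is a coheir sequence over $E$ which is indiscernible over $a$. So $a\ind_Eb_{00}$ by Fact \ref{fact:basic}(4).

The rows of $(S(b_{ij}))$ are mutually indiscernible, and their sequence is indiscernible over $S(a)$. Let $q=\tp_S(S(a)S(b_{00}))$. If a formula of $q$ were inconsistent along row $0$, it would be $k$-inconsistent along every row for a single $k$. It is consistent along the first column, hence along all paths, so it would have TP$_2$. Therefore $\bigcup_jq(x',S(b_{0j}))$ has a realization $s$. We may choose $s$ so that $(S(b_{0j}))_j$ is indiscernible over $s$. The sequence is then indiscernible over the algebraic closure of $sS(E_0)$, because $S(E_0)$ is a constant subtuple of it.

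Let $a'$ enumerate $\ov{aE_0}$ and put $p=\tp(a'b_{00}/E_0)$. Then $a'\ind_{E_0}b_{00}$. By Lemma \ref{lem:alg}, $S(a')$ is algebraic over $S(a)S(E_0)$. An automorphism of $S$ over $S(b_{00})$ sending $S(a)$ to $s$ therefore sends $S(a')$ to a realization of $\bigcup_jSp(x',S(b_{0j}))$. By Corollary \ref{cor:star} over $E_0$, the set $\bigcup_jp(x,b_{0j})$ is consistent. So $\{\varphi(x,d_{0j}):j<\omega\}$ is consistent, a contradiction.
\end{proof}

\begin{lemma}\label{lem:SZ}
Assume \textup{(Cop)}. An independent type $p(x,y)$ of closed tuples over a model $E$ is determined by $p|_x$, $p|_y$ and $Sp$.
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(a',b')$ realize two independent types with the same data. By Corollary \ref{cor:lift}, we may assume $S(a)=S(a')$ and $S(b)=S(b')$. As in the proof of Theorem \ref{thm:amalg}, the map $ab\mapsto a'b'$ is $G$-equivariant and extends to a $\FC$-elementary $f:\ov{ab}\to\ov{a'b'}$. Consider the profinite group
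\[\widetilde G:=\{(\sigma,g)\in\CG(a^\circ b^\circ)\times G:\ \sigma|_{ab}=g|_{ab}\}.\]
Its projection onto $G$ has kernel $\Delta(a,b)$. The projection has the two sections $g\mapsto(g|_{\ov{ab}},g)$ and $g\mapsto(f^{-1}gf,g)$.

The orders of $\Delta(a,b)$ and $G$ are coprime. By the profinite Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ}, any two complements to the kernel are conjugate. Hence there is $\tau\in\Delta(a,b)$ with $f^{-1}gf=\tau g\tau^{-1}$ on $\ov{ab}$ for all $g$. So $f\tau$ is an $\id$-map sending $ab$ to $a'b'$, and Lemma \ref{lem:maps}(2) applies.
\end{proof}

\begin{prop}\label{prop:nip}
If $S$ is NIP and \textup{(Cop)} holds, then $\hF$ is NIP.
\end{prop}

\begin{proof}
Let $E$ be a model of size $\lambda\geqslant|T|$. Each coheir over $E$ in finitely many variables extends to a coheir $r$ of a closed tuple of length $\lambda$. If $b$ is a closed tuple and $a\models r|_b$, then $a\ind_Eb$. By Lemma \ref{lem:SZ}, $r$ is determined by $r|_E$ and the induced coheir of $S$ over $S(E)$. So there are at most $2^\lambda$ such $r$, and we conclude by Fact \ref{fact:class}(4).
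\end{proof}

\section{Applications}\label{sec:app}

If $G$ is small, then the sorts of $S$ are finite and (Fin) holds. So Theorem \ref{thm:class} contains the simplicity of bounded PAC structures \cite{Pol}. The converse holds in the presence of a field. It was known for fields \cite{Ch99} and for DCF$_0$ \cite[Section 8]{HL}.

\begin{cor}\label{cor:field}
Suppose that $T$ is superstable and that an infinite field is definable in $\FC$ over $F$. Then $F$ is simple iff it is NTP$_2$ iff $G$ is small. Moreover, $F$ is stable iff it is NIP iff $G$ is trivial.
\end{cor}

\begin{proof}
By Theorem \ref{thm:class}, it suffices to show that each $\Alt(n)$ embeds in a monodromy group. Indeed, every finite group then embeds in one. So (Fin) says that $G$ is small and (Cop) says that $G$ is trivial, and in both cases the sorts of $S$ are finite.

The field $L$ is algebraically closed and has a unique generic type \cite{CS}. Let $E$ be a model with $L$ defined over $E^\circ$. The generic type of $L^n$ over $E^\circ$ is stationary, so it has independent realizations $a,b$ in $F$. Put $X=\ov{Ea}$ and $Y=\ov{Eb}$. Let $x$ enumerate the roots of the monic polynomial with coefficient tuple $a+b$.

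The tuple $a+b$ is generic over $X$ and interalgebraic with $x$. Comparing $U$-ranks, $x$ is generic over $X$, so all its permutations have the same type over $X$. Thus the pointwise stabilizer of $X$ in $\CG(Eab)$ induces $\Sym(n)$ on the roots, and so does that of $Y$. These two subgroups are normal and intersect in $\Delta(X,Y)$. Hence $\Delta(X,Y)$ contains their commutators, and its image in $\Sym(n)$ contains $\Alt(n)$.
\end{proof}

In general, the answer to \cite[Question 8.9]{HL} is negative.

\begin{example}[A stable unbounded PAC structure]\label{ex:set}
Let $T$ be the theory of an infinite set, with imaginaries added. By weak elimination of imaginaries, $\ov{XY}=\dcl(XY)$ for algebraically closed $X,Y$. So all monodromy groups are trivial.

Let $\Gamma$ be the free profinite group of countably infinite rank. Let $\Omega$ be a discrete $\Gamma$-set with infinitely many orbits isomorphic to $\Gamma/H$ for every open $H$. Put $F_0:=(\Omega^{\eq})^\Gamma$. By Fact \ref{fact:basic}(1), $\ov{F_0}=\Omega^{\eq}$ and $\CG(F_0)=\Gamma$.

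We check that $F_0$ is PAC. Let $\tp_\FC(c/F_0)$ be stationary and contain $\varphi(x,e)$. We have $\ov{F_0c}=\dcl(\Omega Y)$ for a finite set $Y$ of real elements outside $\Omega$. The epimorphism $\CG(F_0c)\to\Gamma$ splits because $\Gamma$ is projective. So the action of $\Gamma$ extends to an action on $\dcl(\Omega Y)$ which fixes $c$. Choose a finite invariant $\Omega_0\subseteq\Omega$ with $e\in\dcl(\Omega_0)$ and $c\in\dcl(\Omega_0Y)$, and an equivariant injection $Y\to\Omega\setminus\Omega_0$. Together with the identity of $\Omega_0$, it sends $c$ to a solution of $\varphi(x,e)$ in $F_0$.

Since $T$ is $\omega$-stable, a definably closed set is PAC iff it contains a solution of every formula over it of Morley degree $1$. By $\omega$-categoricity, having degree $1$ is a definable condition on the parameters. So for a monster model $(M,F)\succeq(\Omega^{\eq},F_0)$, the structure $F$ is PAC.

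The ordinary complete system of $G$ is an elementary extension of that of $\Gamma$. The latter is $\omega$-stable because $\Gamma$ has the Iwasawa property \cite{Ch98}. By Theorem \ref{thm:class}(4), $F$ is stable. But $G$ maps onto $\Gamma$, so it is not small.
\end{example}

The last example shows that Theorems \ref{thm:sop} and \ref{thm:class} fail for PAC structures which are not saturated.

\begin{example}\label{ex:unsat}
Let $M_0$ consist of a set $A$, an equivalence relation $\sim$ on $A$ with one class of each finite size and no other classes, and a second sort with a two-to-one map onto the set of equivalent pairs. Its theory is interpretable in an equivalence relation, hence stable. Let $T$ be this theory with imaginaries added, Morleyized.

Order each class linearly. Let $\sigma$ be the automorphism of $M_0$ which fixes $A$ pointwise and swaps the fibre over $(x,x')$ exactly when $x<x'$. Extend $(M_0^{\eq},\sigma)$ to an existentially closed model $(M_1,\tau)$ of $T$ with an automorphism. Let $F_1$ be the fixed set of $\tau$.

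If $p$ is a stationary type over $F_1$, its nonforking extension to $M_1$ is $\tau$-invariant. So $\tau$ extends to a larger model in which it fixes a realization of $p$. By existential closedness, $p$ is finitely satisfiable in $F_1$, so $F_1$ is PAC. The set $\ov{F_1}$ is the union of the finite orbits of $\tau$. By Fact \ref{fact:basic}(1), $\CG(F_1)$ is procyclic. Thus both complete systems have finite sorts and are stable.

However, the formula ``$x\sim x'$ and the fibre over $(x,x')$ is empty'' defines in $F_1$ the chosen order on each finite class. So the theory of $F_1$ has the strict order property.
\end{example}

\end{document}
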